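\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Evans-Krylov estimates by the maximum principle]{Evans-Krylov estimates for quasiconcave equations by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the interior $C^{2,\alpha}$ estimate for viscosity solutions of uniformly elliptic equations $F(D^2u)=0$ with $F$ quasiconcave. The proof applies the definition of viscosity solution to explicit test functions. It uses neither the Evans-Krylov theorem, which it contains as a special case, nor the Krylov-Safonov theory, the Alexandrov-Bakelman-Pucci estimate or the comparison principle between viscosity solutions.
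\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We consider continuous viscosity solutions of the fully nonlinear equation
\begin{equation}\label{eq}
F(D^2u)=0\text{ in }B_1\subset\R^n,
\end{equation}
where $F$ is a real function on the space $\Sn$ of symmetric matrices such that, for some $0<\lambda\leq\Lambda$,
\begin{equation}\label{uell}
\lambda\|P\|\leq F(M+P)-F(M)\leq\Lambda\|P\|\quad\text{for all }M,P\in\Sn,\ P\geq0.
\end{equation}
A. Goffi \cite[Theorem 4.1]{Goffi} showed that these solutions are of class $C^{2,\alpha}$ when $F$ is quasiconcave. Our aim is an elementary proof of this theorem, with the estimate
\[
\|u\|_{C^{2,\alpha}(\overline B_{1/2})}\leq C(|u|_{0;B_1}+|F(0)|).
\]

For concave $F$ the a priori estimate is due to L.C. Evans \cite{Evans} and N.V. Krylov \cite{Krylov}, and the version for viscosity solutions is Theorem 6.6 in the book of L. Caffarelli and X. Cabr\'e \cite{CC}. It is well known that only the shape of the zero level set matters, see \cite{Andrews,CCjmpa,CY} and, recently, \cite{PR}. Indeed, if $\{F\geq0\}$ is convex, then $M\mapsto\sup\{c:F(M-cI)\geq0\}$ is a concave, uniformly elliptic operator that defines the same equation. The shortest earlier proof known to us consists of this reduction followed by the proof in \cite{CC}, with the last step simplified as in the note of L. Caffarelli and L. Silvestre \cite{CS}.

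The reduction leaves all the work in the concave case. There one first shows that second differences of $u$ are subsolutions of a Pucci equation, through Jensen's regularization and Alexandrov's theorem. The $C^{1,1}$ bound then comes from integral estimates and the local maximum principle, and the $C^{2,\alpha}$ bound from the weak Harnack inequality. The last two tools belong to the theory of N.V. Krylov and M.V. Safonov \cite{KS}, which rests on the Alexandrov-Bakelman-Pucci estimate and a covering argument. The proof in \cite{Goffi} depends on the same results.

Here none of them is needed. Besides calculus and mollification, we use only the separation of convex sets in $\Sn$ and the mean value property of subharmonic functions. The new point is that the weak Harnack inequality can be replaced by a barrier built from a first derivative of the solution.

We describe the idea for smooth $u$ and $F$, with $\mathcal L=F_{ij}(D^2u)\partial_{ij}$ the linearized operator. Suppose that $v=\frac12Nx\cdot x-u$ satisfies $0\leq D^2v\leq I$. Then, for a unit vector $e$,
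\[
\mathcal Lv_e=0,\qquad \mathcal Lv_{ee}\leq0,\qquad |Dv_e|^2\leq v_{ee}\leq1.
\]
The function
\[
\psi(x)=v_e(x)-v_e(y)-\eps|x-y|^2-\eps
\]
can be positive only in the annulus $\eps<|x-y|<1/\eps$. In this annulus $|D\psi|\geq\eps^2$ wherever $v_{ee}\leq\eps^4$. Hence a steep exponential of $\psi$ is a strict subsolution at the points where $v_{ee}$ is small, and the maximum principle gives $v_{ee}\geq\theta\psi$ with $\theta=\theta(\eps)>0$. This allows us to replace the upper bound $N$ for $D^2u$, in a smaller ball, by one for which $F(N)$ is smaller by a fixed factor. Since $F(N)$ controls the oscillation of $D^2u$, the theorem follows by iteration. Section \ref{sec;holder} carries this out for viscosity solutions and nonsmooth $F$. The initial upper bound is obtained in Section \ref{sec;c11} from one more test function, with no preliminary gradient estimate.

Several ingredients are borrowed. The mollification of subsolutions in Lemma \ref{moll} is known, see F.R. Harvey and H.B. Lawson \cite{HL}, and Lemma \ref{twoside} is a variant of \cite[Lemma 6.4]{CC}. We prove both. The test function of Section \ref{sec;c11} is a finite difference form of Bernstein's, cf. \cite[Chapter 9]{CC} and \cite{CDV}. Three-point maximum principles go back to N. Korevaar \cite{Kor83} and to H. Ishii and P.-L. Lions \cite{IL}. J.-Y. Hung, J. Liu and N. Trudinger \cite{HLT} recently used one to bound the Hessian for the quadratic Hessian and Monge-Amp\`ere equations. Exponential barriers are E. Hopf's device, and cut-off functions that depend on the solution appear in Pogorelov's estimate and in \cite{Kor86}. We are not aware of an earlier proof of the step from $C^{1,1}$ to $C^{2,\alpha}$, for general concave equations, by barriers alone.

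Finally, Section \ref{sec;par} recalls how the parabolic result \cite[Theorem 7.1]{Goffi} follows from the elliptic one. That deduction is standard and, unlike the rest of the paper, it does quote results of the Krylov-Safonov theory.

\par\bigskip
\paragraph{\textit{Notation}}
$B_r(x)$ is an open ball, $B_r=B_r(0)$, and $|u|_{0;\Omega}=\sup_\Omega|u|$. We write $\|M\|$ for the operator norm and set $\kappa=\lambda/\Lambda\in(0,1]$. Constants that depend only on $n,\lambda,\Lambda$ are called universal, and $C$ denotes such a constant. Inequalities for second derivatives of continuous functions are meant in the sense of distributions. Thus $D^2u\leq N$ means that $u_{ee}\leq Ne\cdot e$ for every unit vector $e$. A mollification of $u$ of radius $\delta$ is its convolution with a smooth probability density supported in $B_\delta$.

\section{Preliminary results}
\subsection{Quasiconcave operators and viscosity solutions}
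The operator $F$ is quasiconcave if all the sets $\{F\geq c\}$ are convex. In the elliptic case we assume only \eqref{uell} and that
\begin{equation}\label{convex}
\K:=\{M\in\Sn:F(M)\geq0\}\text{ is convex}.
\end{equation}
By \eqref{uell}, $F$ is monotone and Lipschitz continuous, $\K$ is closed and nonempty, and
\begin{equation}\label{gain}
F(M+P-\beta I)\geq F(M)+\lambda\|P\|-\Lambda\beta\quad\text{for }P\geq0,\ \beta\geq0.
\end{equation}
A continuous function $u$ is a viscosity solution of $F(D^2u)=0$ if, for every $\varphi$ of class $C^2$, one has $F(D^2\varphi)\geq0$ at the local maxima of $u-\varphi$ and $F(D^2\varphi)\leq0$ at the local maxima of $\varphi-u$. The second condition and \eqref{gain} give at once the following test.

\begin{lemma}\label{test}
Let $u$ be a viscosity solution and let $\varphi-u$ have a local maximum at $x_0$, with $\varphi\in C^2$. If $D^2\varphi(x_0)\geq M+P-\beta I$ with $M\in\K$, $P\geq0$ and $\beta\geq0$, then $\kappa\|P\|\leq\beta$.
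\end{lemma}

\subsection{Smooth subsolutions by mollification}
Our test functions will be built from mollifications of $u$.

\begin{lemma}\label{moll}
Every mollification $U$ of a viscosity solution $u$ satisfies $D^2U\in\K$ on its domain.
\end{lemma}
\begin{proof}
The set $\K$ is the intersection of the half-spaces $\{M:\Tr(AM)\geq c\}$, $A\in\Sn\setminus\{0\}$, that contain it. Fix one of them. If $M\in\K$, $|e|=1$ and $r>0$, then $M+re\otimes e$ and $M+r(e\otimes e-\kappa I)$ lie in $\K$ by \eqref{gain}. Letting $r\to\infty$ we get $Ae\cdot e\geq\max\{0,\kappa\Tr A\}$, so $A$ is positive definite.

Now $\Tr(AD^2u)\geq c$ in the viscosity sense. Hence, in the variable $z=A^{-1/2}x$, the function $w=u-c|x|^2/(2\Tr A)$ satisfies $\Delta w\geq0$ in the viscosity sense. If $H$ is the harmonic function with the same values as $w$ on the boundary of a ball, then $w-H+\sigma|z|^2$ has no interior maximum for $\sigma>0$, and so $w\leq H$. Thus $w$ satisfies the sub-mean value inequality, and so does any average of its translates. This gives $\Tr(AD^2U)\geq c$.
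\end{proof}

\begin{lemma}\label{twoside}
Let $u$ be a viscosity solution with $D^2u\leq N$ in a ball $B$, where $N\in\Sn$. Then
\[
0\leq N-D^2u\leq\lambda^{-1}F(N)I\text{ in }B.
\]
In particular $F(N)\geq0$ and $u\in C^{1,1}(B)$.
\end{lemma}
\begin{proof}
A mollification $U$ of $u|_B$ satisfies $D^2U\leq N$ and $F(D^2U)\geq0$. Therefore $\lambda\|N-D^2U\|\leq F(N)$ by \eqref{uell}. Let the radius of mollification tend to zero.
\end{proof}

\section{$C^{2,\alpha}$ estimates for quasiconcave elliptic equations}
This section contains the proof of the main result.

\begin{thm}\label{main}
Let $F$ satisfy \eqref{uell} and be quasiconcave, or more generally satisfy \eqref{uell} and \eqref{convex}. Let $u\in C(B_1)$ be a viscosity solution of \eqref{eq}. Then $u\in C^{2,\alpha}(\overline B_{1/2})$ and
\[
\|u\|_{C^{2,\alpha}(\overline B_{1/2})}\leq C(|u|_{0;B_1}+|F(0)|),
\]
where $\alpha\in(0,1)$ and $C$ are universal.
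\end{thm}

\begin{rem}\label{scaling}
We may add an affine function to $u$. For $a,r>0$ we may also replace $u$ and $F$ by
\[
\frac{u(x_0+rx)}{ar^2}\quad\text{and}\quad\frac{F(aM)}{a},
\]
which preserves \eqref{uell} and \eqref{convex}. By working in smaller balls, it is thus enough to consider bounded $u$. Moreover, $F(cI)=0$ for some $|c|\leq|F(0)|/\lambda$, and we may pass to $u-c|x|^2/2$ and $F(\cdot+cI)$. Consequently it suffices to prove $\|u\|_{C^{2,\alpha}(\overline B_{1/2})}\leq C$ when
\begin{equation}\label{norm}
F(0)=0\quad\text{and}\quad-1\leq u\leq0.
\end{equation}
\end{rem}

\subsection{$C^{1,1}$ estimates through a three-point function}\label{sec;c11}
By Lemma \ref{twoside}, only an upper bound for the Hessian is needed.

\begin{prop}\label{c11}
Let $u$ be a viscosity solution of \eqref{eq} and assume \eqref{norm}. Then $D^2u\leq CI$ in $B_{3/4}$.
\end{prop}
\begin{proof}
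Let $U$ be a mollification of $u$ of radius $\delta<1/10$. For $|x|\leq4/5$ and $|h|\leq1/10$ set
\[
m=\frac{U(x+h)+U(x-h)}2,\qquad d=\frac{U(x+h)-U(x-h)}2,\qquad\Phi(x,h)=m+\frac{d^2}{4-m^2}.
\]
We first compute the derivatives of $\Phi$, writing $D$ for $D_x$. Put
\[
\tau=\frac d{4-m^2},\qquad a=1+2m\tau^2,\qquad Y=\tau Dm,\qquad X=Dd+2mY.
\]
Since $-1\leq m\leq0$ and $|d|\leq1/2$, we have $|\tau|\leq1/6$ and $17/18\leq a\leq1$. From $D\Phi=aDm+2\tau Dd$ and $D\tau=X/(4-m^2)$ we obtain $D^2\Phi=M+P$, where
\[
M=\Big(\frac a2+\tau\Big)D^2U(x+h)+\Big(\frac a2-\tau\Big)D^2U(x-h),\qquad P=\frac{2X\otimes X}{4-m^2}+2Y\otimes Y.
\]
The matrix $M$ is a convex combination of $D^2U(x\pm h)$ and $0$, so $M\in\K$ by Lemma \ref{moll}. Moreover $D_hm=Dd$ and $D_hd=Dm$, whence $D_h\Phi=aX+(2-2am)Y$. As $|X|^2\leq2\|P\|$ and $|Y|^2\leq\|P\|/2$, it follows that
\begin{equation}\label{coercive}
|D_h\Phi|^2\leq(|X|+4|Y|)^2\leq18\|P\|.
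\end{equation}

Let $C_0=200/\kappa$, $\eta=(4/5)^2-|x|^2$ and $\zeta=C_0\eta^{-2}$. In $B_{4/5}$ we have $\zeta\geq200$ and
\[
D^2\zeta=C_0(4\eta^{-3}I+24\eta^{-4}x\otimes x)\leq28\,C_0^{-1}\zeta^2I.
\]
We claim that
\begin{equation}\label{Z}
Z(x,h):=\Phi(x,h)-|h|^2\zeta(x)-u(x)\leq|U-u|_{0;B_{4/5}}\quad\text{on }B_{4/5}\times\overline B_{1/10}.
\end{equation}
Suppose not, and let $(x_0,h_0)$ be a limit point of a maximizing sequence for $Z$. Then $h_0\neq0$, because $Z\leq\Phi-u$ and $\Phi(\cdot,0)=U$. Hence $|x_0|<4/5$, because $\zeta$ blows up on $\partial B_{4/5}$. Also $|h_0|<1/10$, because $\Phi-u\leq2$ and $\zeta\geq200$. Thus $Z$ has an interior maximum at $(x_0,h_0)$. There $D_h\Phi=2\zeta h_0$, and \eqref{coercive} gives $\|P\|\geq\frac29\zeta^2|h_0|^2$. Lemma \ref{test} with $\varphi=\Phi(\cdot,h_0)-|h_0|^2\zeta$ now yields
\[
\frac{2\kappa}9\,\zeta^2|h_0|^2\leq\frac{28}{C_0}\,\zeta^2|h_0|^2,
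\]
that is, $C_0\leq126/\kappa$. This contradiction proves \eqref{Z}.

Using $m\leq\Phi$ and letting $\delta\to0$ we find $u(x+h)+u(x-h)-2u(x)\leq2\zeta(x)|h|^2$. Dividing by $|h|^2$ and letting $h\to0$ along a fixed direction gives $D^2u\leq2\zeta I$, and $\zeta\leq C$ in $B_{3/4}$.
\end{proof}

\subsection{From $C^{1,1}$ to $C^{2,\alpha}$: a barrier built from the gradient}\label{sec;holder}
The next lemma takes the place of the weak Harnack inequality.

\begin{lemma}\label{barrier}
Let $0<\eps<\kappa/2$ and $\theta=\exp(-\eps^{-5})$. Let $u$ be a viscosity solution in $B_{2/\eps}$, let $N\in\Sn$, and assume that $v=\frac12Nx\cdot x-u$ satisfies $0\leq D^2v\leq I$ in $B_{2/\eps}$. Then, for every $y\in\overline B_1$ and every unit vector $e$,
\[
v_{ee}(x)\geq\theta\big(v_e(x)-v_e(y)-\eps|x-y|^2-\eps\big)\quad\text{in }B_{1/\eps}(y).
\]
\end{lemma}
\begin{proof}
Write $B=B_{1/\eps}(y)$, fix $s\in(0,1/4)$ and put $h=se$. Let $U$ be a mollification of $u$ of radius $\delta<1/4$. The function $V=\frac12Nx\cdot x-U$ satisfies $0\leq D^2V\leq I$ at all points within distance $1/2$ of $\overline B$. Near $\overline B$ define
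\[
g(x)=\frac{V(x+h)-V(x-h)}{2s},\qquad w(x)=\frac{V(x+h)+V(x-h)-2V(x)}{s^2}.
\]
Then
\begin{equation}\label{Dg}
|Dg|\leq1\quad\text{and}\quad|Dg|^2\leq w\quad\text{in }\overline B.
\end{equation}
The first bound holds because $DV$ is $1$-Lipschitz. For the second, let $k=sDg(x)$, so that $|k|\leq s$ and $DV(x+h)-DV(x-h)=2k$. Convexity and $D^2V\leq I$ give
\[
2V(x)\leq V(x+h-k)+V(x-h+k)\leq V(x+h)+V(x-h)-2|k|^2+|k|^2,
\]
which says that $|k|^2\leq s^2w(x)$.

Now set
\[
\psi(x)=g(x)-g(y)-\eps|x-y|^2-\eps,\qquad b=\theta\eps^4\big(\exp(\psi/\eps^4)-1\big),
\]
and consider the test function
\[
\varphi:=U+\frac{s^2}2(b-w)=\frac{U(\cdot+h)+U(\cdot-h)}2+\frac{s^2}2(b-Ne\cdot e).
\]
We claim that
\begin{equation}\label{claim}
\varphi-u\leq\sigma:=|U-u|_{0;B}\quad\text{in }\overline B.
\end{equation}
Suppose not, and let $x_0$ maximize $\varphi-u$ over $\overline B$. At $x_0$ we have $\varphi>U$, so $b>w\geq0$ and $\psi>0$. Since $g(x_0)-g(y)\leq|x_0-y|$, this forces
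\[
\eps<|x_0-y|<1/\eps\quad\text{and}\quad\psi(x_0)<1/\eps.
\]
In particular $x_0$ is an interior point, and $\mu:=\theta\exp(\psi(x_0)/\eps^4)$ belongs to $(0,1)$. By \eqref{Dg}, at $x_0$ we have $|Dg|^2\leq w<b<\eps^4$, and therefore
\[
|D\psi|\geq2\eps|x_0-y|-|Dg|\geq\eps^2.
\]
Finally, $D^2g=(D^2U(\cdot-h)-D^2U(\cdot+h))/(2s)$, so that
\[
D^2\varphi(x_0)=\Big(\frac12-\frac{s\mu}4\Big)D^2U(x_0+h)+\Big(\frac12+\frac{s\mu}4\Big)D^2U(x_0-h)+\frac{s^2\mu}2\Big(\frac{D\psi\otimes D\psi}{\eps^4}-2\eps I\Big).
\]
The sum of the first two terms lies in $\K$, by Lemma \ref{moll} and convexity. Lemma \ref{test} then gives $\kappa\leq2\eps$, contrary to the assumption on $\eps$. This proves \eqref{claim}.

By \eqref{claim}, $\varphi-U\leq2\sigma$. Since $b\geq\theta\psi$, we get $w\geq\theta\psi-4\sigma/s^2$ in $B$. Let first $\delta\to0$, so that $\sigma\to0$ and $V\to v$, and then $s\to0$. In the second limit $w\to v_{ee}$ in the sense of distributions and $g\to v_e$ uniformly, because $v\in C^{1,1}$.
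\end{proof}

We can now improve any upper bound for the Hessian, its quality being measured by $F$ itself.

\begin{prop}\label{decay}
There are universal $\rho,\gamma\in(0,1/2)$ with the following property. If $u$ is a viscosity solution with $D^2u\leq N$ in $B_r(x_0)$, then there is $N'\in\Sn$ such that
\[
D^2u\leq N'\text{ in }B_{\rho r}(x_0)\quad\text{and}\quad F(N')\leq(1-\gamma)F(N).
\]
\end{prop}
\begin{proof}
Take
\[
\eps=\kappa^2/32,\qquad\theta=\exp(-\eps^{-5}),\qquad\rho=\eps^2/2,\qquad\gamma=\theta\kappa/8.
\]
We know that $F(N)\geq0$, and if $F(N)=0$ we choose $N'=N$. Otherwise, the scaling of Remark \ref{scaling} with $a=F(N)/\lambda$ reduces us to $x_0=0$, $r=2/\eps$ and $F(N)=\lambda$. Then $\rho r=\eps$, and by Lemma \ref{twoside} the function $v=\frac12Nx\cdot x-u$ satisfies $0\leq D^2v\leq I$. Adding an affine function to $u$, we also arrange that $v(0)=0$ and $Dv(0)=0$.

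There is $y\in\overline B_1$ such that $\xi:=Dv(y)$ satisfies $|\xi|\geq\kappa/4$. Indeed, otherwise
\[
v-\frac\kappa4|x|^2=\frac12\Big(N-\frac\kappa2I\Big)x\cdot x-u
\]
is negative on $\partial B_1$ and vanishes at the origin. It then has an interior maximum, so $F(N-\frac\kappa2I)\leq0$, whereas $F(N-\frac\kappa2I)\geq\lambda/2$ by \eqref{gain}.

Let $P=\xi\otimes\xi/|\xi|$, so that $\|P\|=|\xi|$. In $B_\eps$ we have $|Dv|\leq\eps$ and $|x-y|^2\leq2$. Lemma \ref{barrier}, applied to both $e$ and $-e$, shows that for every unit vector $e$
\[
v_{ee}\geq\theta(|\xi\cdot e|-4\eps)\geq\theta(Pe\cdot e-4\eps)\quad\text{in }B_\eps.
\]
In other words, $D^2u\leq N':=N-\theta P+4\theta\eps I$ in $B_\eps$. By \eqref{gain} with $M=N'$,
\[
F(N)-F(N')\geq\theta\Big(\frac{\lambda\kappa}4-4\Lambda\eps\Big)=\frac{\theta\kappa\lambda}8=\gamma F(N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
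Assume \eqref{norm}, define $\alpha\in(0,1)$ by $\rho^\alpha=1-\gamma$, and fix $x_0\in B_{5/8}$. By Proposition \ref{c11}, $D^2u\leq N_0:=CI$ in $B_{1/8}(x_0)$, and $F(N_0)\leq\Lambda C$. Iterating Proposition \ref{decay} we find matrices $N_k$ with $D^2u\leq N_k$ in $B_{\rho^k/8}(x_0)$ and $F(N_k)\leq\rho^{k\alpha}F(N_0)$. Lemma \ref{twoside} gives
\[
\|D^2u-N_k\|\leq C\rho^{k\alpha}\quad\text{a.e. in }B_{\rho^k/8}(x_0),\qquad k\geq0.
\]
Thus $\|D^2u\|\leq C$ a.e. in $B_{5/8}$, and the essential oscillation of $D^2u$ on $B_r(x_0)$ is at most $Cr^\alpha$ for all $x_0\in B_{5/8}$ and $r\leq1/8$. It follows that the mollifications of $D^2u$ converge uniformly in $B_{5/8}$, so $u\in C^2(B_{5/8})$, and that $\|D^2u\|_{C^\alpha(B_{5/8})}\leq C$. The bound for $Du$ in $\overline B_{1/2}$ follows from those for $u$ and $D^2u$ by Taylor's formula.
\end{proof}

\begin{rem}
The theorem also holds for quasiconvex $F$, as one sees by passing to $-u$ and $M\mapsto-F(-M)$. The exponent given by the proof is explicit, but very small.
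\end{rem}

\section{Consequences for quasiconcave parabolic equations}\label{sec;par}
Let $Q_r=B_r\times(-r^2,0]$. H\"older norms on $Q_r$ refer to the distance $|x-x'|+|t-t'|^{1/2}$. We treat the parabolic equation as an elliptic one at each fixed time, following \cite{Andrews,Goffi,Goffi2} and \cite[Chapter 12]{KrylovBook}. This requires two classical results, which hold for every $F$ satisfying \eqref{uell} and involve no concavity.
\begin{itemize}
\item[(a)] (L. Wang \cite[Theorems 4.8 and 4.9]{Wang}.) There is a universal $\alpha_0\in(0,1)$ such that, if $u$ is a viscosity solution of $F(D^2u)-\partial_tu=0$ in $Q_1$, then $\partial_tu$ exists and
\[
\|\partial_tu\|_{C^{\alpha_0,\alpha_0/2}(Q_{7/8})}\leq C(|u|_{0;Q_1}+|F(0)|).
\]
\item[(b)] (L. Caffarelli, see \cite[Theorem 8.1]{CC}.) Suppose that, for every $M\in\Sn$, the viscosity solutions of $F(D^2w+M)=F(M)$ in $B_1$ satisfy $\|w\|_{C^{2,\alpha}(\overline B_{1/2})}\leq C_1|w|_{0;B_1}$. If $0<\alpha'<\alpha$, then the viscosity solutions of $F(D^2w)=f$ in $B_1$ satisfy
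\[
\|w\|_{C^{2,\alpha'}(\overline B_{1/2})}\leq C_2\big(|w|_{0;B_1}+\|f\|_{C^{\alpha'}(B_1)}+|F(0)|\big),
\]
where $C_2$ depends only on $n,\lambda,\Lambda,\alpha,\alpha',C_1$.
\end{itemize}

\begin{cor}
Let $F$ be quasiconcave and satisfy \eqref{uell}, and let $u\in C(Q_1)$ be a viscosity solution of $F(D^2u)-\partial_tu=0$ in $Q_1$. Then, for a universal $\alpha'\in(0,1)$,
\[
|Du|_{0;Q_{1/2}}+\|D^2u\|_{C^{\alpha',\alpha'/2}(\overline Q_{1/2})}+\|\partial_tu\|_{C^{\alpha',\alpha'/2}(\overline Q_{1/2})}\leq C(|u|_{0;Q_1}+|F(0)|).
\]
\end{cor}
\begin{proof}
We may assume $|u|_{0;Q_1}+|F(0)|\leq1$. Let $\alpha'=\min\{\alpha/2,\alpha_0\}$. The bound for $\partial_tu$ is (a).

Fix $t_0\in(-1/4,0)$ and suppose that $u(\cdot,t_0)-\varphi$ has a strict local maximum at $x_0\in B_{7/8}$, with $\varphi\in C^2$. As $j\to\infty$, the functions $u(x,t)-\varphi(x)-j(t-t_0)^2$ have local maxima at points $(x_j,t_j)\to(x_0,t_0)$, and there
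\[
F(D^2\varphi(x_j))\geq2j(t_j-t_0)=\partial_tu(x_j,t_j).
\]
Passing to the limit, and arguing in the same way for minima, we see that $u(\cdot,t_0)$ is a viscosity solution of $F(D^2w)=\partial_tu(\cdot,t_0)$ in $B_{7/8}$. By quasiconcavity, Theorem \ref{main} applies to each operator $F(\cdot+M)-F(M)$. Hence (b), used in small balls, gives $\|u(\cdot,t_0)\|_{C^{2,\alpha'}(\overline B_{3/4})}\leq C$.

For $(x,t)\in B_{1/2}\times(-1/4,0)$, $0<s\leq1/4$ and $|e|=1$, let
\[
q_s(x,t)=s^{-2}\big(u(x+se,t)+u(x-se,t)-2u(x,t)\big).
\]
The bound just proved gives $|q_s-u_{ee}|\leq Cs^{\alpha'}$, while (a) gives $|\partial_tq_s|\leq Cs^{\alpha'-2}$. Taking $s=\frac12|t-t'|^{1/2}$ we obtain $|u_{ee}(x,t)-u_{ee}(x,t')|\leq C|t-t'|^{\alpha'/2}$. The estimates extend to $\overline Q_{1/2}$ by continuity.
\end{proof}

\end{document}
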